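\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{tab}{Table}

\def\Real{\mathbb{R}}
\def\Co{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\so{\mathfrak{so}}
\def\osp{\mathfrak{osp}}
\def\spo{\mathfrak{spo}}
\def\hosp{\mathfrak{hosp}}
\def\sl{\mathfrak{sl}}
\def\psl{\mathfrak{psl}}
\def\psq{\mathfrak{psq}}
\def\spe{\mathfrak{spe}}
\def\syp{\mathfrak{sp}}
\def\gl{\mathfrak{gl}}
\def\su{\mathfrak{su}}
\def\un{\mathfrak{u}}
\def\R{{\cal R}}
\def\P{{\cal P}}
\def\ev{{\bar 0}}
\def\od{{\bar 1}}
\def\la{\langle}
\def\ra{\rangle}
\def\ga{\gamma}

\begin{document}

\title{The Berger theorem for Riemannian supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
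Possible irreducible holonomy algebras of non-locally symmetric Riemannian supermanifolds are classified, with no assumption on their structure, when the underlying metric is positive definite. In arbitrary signature they are classified provided they have one simple ideal of classical type with non-zero odd part. The lists contain $\osp(3|2)$, $D(2,1;2)$ and one-parameter families of representations of $\sl(2|1)$, which are missing from Galaev's classification. The new algebras, and infinitely many Lie superalgebras of Cartan type, are realized by explicit metrics.
\end{abstract}

\tableofcontents

\section{Introduction}

Berger's list \cite{Ber} of irreducible holonomy algebras of non-locally symmetric pseudo-Riemannian manifolds consists of several classical series and of the forms of $G_2$ and $\mathfrak{spin}(7)$.

Holonomy algebras of supermanifolds were defined by Galaev \cite{SupHol}. For a Riemannian supermanifold one gets a subalgebra $\g\subset\osp(p,q|2m)$, where $(p,q)$ is the signature of the underlying metric. The cases $m=0$ and $p+q=0$ are the subject of \cite{Ber} and \cite{Odd}, and {\it we always assume that $p+q>0$ and $m>0$}. In \cite{Ga} Galaev considered irreducible algebras
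\begin{equation}\label{form}\g=(\oplus_i\g_i)\oplus\mathfrak z,\end{equation}
with $\g_i$ simple of classical type and $\mathfrak z$ a center of dimension at most one. His main theorem states that in the non-symmetric case only the analogs of the classical series occur (Table~\ref{old} below). We know of no later improvement.

We show that this list is incomplete, find the correct one, and remove the assumption \eqref{form} in the definite case.
\begin{itemize}
\item In any signature it is enough to assume that $\g$ has {\it one} simple ideal of classical type with non-zero odd part. The missing algebras are the forms of $\osp(3|2)\subset\osp(4|4)$ and $D(2,1;2)\subset\osp(4|6)$, and three one-parameter families of real forms of $\sl(2|1)\subset\osp(4|4)$.
\item If the underlying metric is positive definite, no assumption is needed. Exactly one further algebra appears.
\item All the new algebras are holonomy algebras. So are the Cartan type algebras $W(k)$, for even $k\geq4$, in neutral signature.
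\end{itemize}
Thus in indefinite signature the assumption cannot be dropped without adding infinitely many algebras. We do not obtain the complete list in that generality.

The proof does not use the classifications of \cite{Ber,Ga,Odd}. We grade $\g$ as Kac and Wakimoto do \cite{KW} and study weak curvature tensors of top degree. Weak curvature tensors come from \cite{Leistner,Ga}, and extreme weights were used in holonomy theory in \cite{Sch}. In the definite case we use the positivity of squares of odd elements, an idea from the theory of unitary representations \cite{NS,AN}. The representations themselves are known \cite{Kac98,KST,ST}. Our metrics are modelled on those of \cite{GLPS,Calabi,MM}.

Sections \ref{secLie} and \ref{secBer} contain preliminaries, and Section \ref{secMain} states the results. Sections \ref{secR}--\ref{secStr} solve the complex problem. The last three sections prove the theorems.

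\section{Lie superalgebras}\label{secLie}

Subspaces are $\mathbb Z_2$-graded, and symmetric and exterior powers are taken in the super sense. A formula with elements of unspecified parity is written as if they were even; the sign rule \cite{DM} gives the general case. Real forms are denoted as in \cite{Ga}. The algebra $\spo(E)$ preserves an even non-degenerate super-skew-symmetric form on $E$; it is called $\osp^{sk}$ in \cite{Ga}. We write $S^k$ for the irreducible $\sl(2)$-module of dimension $k+1$.

Call a complex Lie superalgebra $\h$ {\it admissible} if it is simple of classical type with $\h_\od\ne0$, or is $\sl(n|n)$, $n\geq2$. By \cite{Kac} it is either {\it strange}, i.e.\ $\psq(n)$ or $\spe(n)$ with $n\geq 3$, or one of the algebras of Table~\ref{min}, which we call {\it basic}.

A {\it minimal triple} is the $\sl(2)$-triple $(X,H,X^-)$ of a long root of a simple ideal of $\h_\ev$, other than the ideal $\so(3)$ of $\osp(3|2m)$. Every admissible $\h$ has one. Upper indices denote eigenvalues of $H$, which we call degrees. Put $Y=\h^1$ and $y^-=[X^-,y]$ for $y\in Y$, and let $\h^\natural$ be the centralizer of the triple. The following facts are read off from the root systems.

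The degrees in $\h$ lie between $-2$ and $2$, the spaces $\h^{\pm1}$ generate $\h$, and $Y_\od\neq0$. The space $\h^2=[Y,Y]$ equals $\Co X$ if $\h$ is basic, and $\Co X\oplus\Co\Xi$ with $\Xi$ odd if $\h$ is strange. The coefficient $\omega(y,y')$ of $X$ in $[y,y']$ is a non-degenerate form on $Y$.

\begin{tab}\label{min} Minimal triples of basic Lie superalgebras \cite[Tables 2, 3]{KW}.
$$\begin{array}{|c|c|c|c|}\hline
\h&X\in&\h^\natural&Y\\\hline
\sl(m|n)&\sl(m)&\gl(m-2|n)&P\oplus P'\\
\psl(m|m)&\sl(m)&\sl(m-2|m)&P\oplus P'\\
\spo(2m|n),\ (m,n)\ne(1,2)&\syp(2m)&\spo(2m-2|n)&\Co^{2m-2|n}\\
\osp(n|2m),\ n\geq4&\so(n)&\sl(2)\oplus\osp(n-4|2m)&S^1\otimes\Co^{n-4|2m}\\
D(2,1;\alpha)&\sl(2)&\sl(2)\oplus\sl(2)&S^1\otimes S^1\\
F(4)&\sl(2)&\so(7)&\Co^{0|8}\\
G(3)&\sl(2)&G_2&\Co^{0|7}\\
F(4)&\so(7)&D(2,1;2)&\Co^{6|4}\\
G(3)&G_2&\osp(3|2)&\Co^{4|4}\\\hline
\end{array}$$
\end{tab}

In the first two rows $P=\Co^{m-2|n}$ and its dual $P'$ are irreducible and $\omega$-isotropic, and $[P,P^-]=[P',P'^-]=0$. In the other rows $Y$ is irreducible.

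Now we introduce the exceptional representations.

{\bf The algebras $\osp(3|2)$ and $D(2,1;2)$.} In the last two rows of Table~\ref{min}, reverse the parity of $Y$. This gives irreducible orthosymplectic modules $V$, which decompose under the even part as follows:
$$\begin{array}{c|ccc}
\h&\h_\od&V_\ev&V_\od\\\hline
\osp(3|2)&S^1\otimes S^2&S^1\otimes S^1&S^0\otimes S^3\\
D(2,1;2)&S^1\otimes S^1\otimes S^1&S^1\otimes S^1\otimes S^0&S^0\otimes S^2\otimes S^1
\end{array}$$
The module $\h_\od$ occurs once in $V_\ev\otimes V_\od$. Hence a real structure on $V$ that preserves $\h_\ev$ preserves $\h$. Such a structure exists exactly when the last ideal $\sl(2)$ is split and the first two are both split or both compact.

{\bf The algebra $\sl(2|1)$.} Let $z=E_{11}+E_{22}+2E_{33}$. Let $L_t$ be the Kac module of dimension $2|2$ with even part $S^1$, on which $z=t$. On its odd part $z$ has the eigenvalues $t\pm1$. It is irreducible if and only if $t\ne\pm1$, and then $L_t^*\simeq L_{-t}$. The module $L_0$ is the identity representation of $\spo(2|2)\simeq\sl(2|1)$.

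A real form preserves a Hermitian form on $L_t$ if and only if $\bar L_t\simeq L_{-t}$. For $\su(2|1)$ and $\su(1,1|1)$ the element $iz$ is real, and the condition is $t\in\Real$. For $\sl(2|1,\Real)$ the element $z$ is real, and the condition is $t\in i\Real$. We mark the resulting real representations of dimension $4|4$ by the index $t$.

Finally, let $L=\Co^{2|2}$ have definite Hermitian forms on both parts, and let $J$ be its complex structure. Odd elements of $\un(L)$ correspond to maps $M:L_\od\to L_\ev$, and
\begin{equation}\label{br}[M,M']=\pm i(MM'^*+M'M^*,\ M^*M'+M'^*M).\end{equation}
We denote by $\su(2|1)_\infty$ the subalgebra spanned by $J$, $\su(L_\ev)$ and the matrices $M\in\mathbb H=\Real\oplus\su(2)$. It is not semisimple.

\section{Berger superalgebras}\label{secBer}

Let $V$ carry an even non-degenerate supersymmetric form $\la\cdot,\cdot\ra$. We identify $V^*$ with $V$, and $\osp(V)$ with $\Lambda^2V$ by $(u\wedge v)w=\la u,w\ra v-\la v,w\ra u$. The algebra $\Lambda V$ is the ordinary exterior algebra of $V_\ev$ tensored with the polynomial algebra generated by $V_\od$. In particular, a non-zero polynomial is not a zero divisor in it.

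For $\g\subset\osp(V)$ the spaces of curvature tensors and of weak curvature tensors are the kernels of the wedge product:
$$\R=\ker(S^2\g\to\Lambda^4V),\qquad \P=\ker(V\otimes\g\to\Lambda^3V).$$
Equivalently, $\R$ consists of the maps $\Lambda^2V\to\g$ satisfying the first Bianchi identity. For $R\in\R$ and $v\in V$ we have $R(v,\cdot)\in\P$. Let $\R^\nabla$ consist of the $S\in V^*\otimes\R$ with $S_u(v,w)+S_v(w,u)+S_w(u,v)=0$. The algebra $\g$ is a {\it Berger superalgebra} if the images of the elements of $\R$ span it.

The holonomy algebra at a point is generated by the values of the curvature and of all its covariant derivatives, transported to that point along curves. We use the following result.

\begin{prop}{\rm\cite{SupHol}} The holonomy algebra of a Riemannian supermanifold is a Berger superalgebra. If the supermanifold is not locally symmetric, then $\R^\nabla\neq0$.
\end{prop}

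\begin{lem}\label{cx} Let $\g\subset\osp(p,q|2m)$ be an irreducible Berger superalgebra, and let $V$ be the complexified module. Then one of the following holds:

(i) $V$ is irreducible;

(ii) $V=L\oplus L^*$ with irreducible isotropic summands, interchanged by the conjugation;

(iii) $\g$ is an irreducible complex orthosymplectic algebra, regarded as a real one.
\end{lem}

{\it Proof.} If $V$ is reducible, then $V=L\oplus\bar L$ with $L$ irreducible, hence isotropic or non-degenerate. In the second case the Bianchi identity gives $R(L,L^\perp)=0$ and $R(L,L)L^\perp=R(L^\perp,L^\perp)L=0$. So $\g\otimes\Co$ is a sum of subalgebras of $\osp(L)$ and $\osp(L^\perp)$, and $\bar L=L^\perp$. $\Box$

\medskip
In case (ii) every $R\in\R$ satisfies
\begin{equation}\label{kah}R(L,L)=R(L^*,L^*)=0,\qquad R(u,\varphi)v=R(v,\varphi)u\quad(u,v\in L,\ \varphi\in L^*).\end{equation}

\section{The Main Results}\label{secMain}

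Metrics are considered up to sign.

\begin{theorem}\label{T1} Let $\g\subset\osp(p,q|2m)$ be the holonomy algebra of a Riemannian supermanifold that is not locally symmetric. Suppose that $\g$ is irreducible and that $\g\otimes\Co$ has an admissible ideal. Then $\g$ is listed in Table~\ref{old} or Table~\ref{new}.
\end{theorem}

An irreducible algebra has a non-zero odd part, so the hypothesis holds for all algebras of the form \eqref{form}.

\begin{tab}\label{old} The classical series \cite{Ga}.
$$\begin{array}{|c|c|}\hline \g&(p,q|2m)\\\hline
\osp(p,q|2m)&(p,q|2m)\\
\osp(r|2k,\Co)&(r,r|4k)\\
\un(p_0,q_0|p_1,q_1),\ \su(p_0,q_0|p_1,q_1)&(2p_0,2q_0|2p_1+2q_1)\\
\hosp(r,s|k),\ \hosp(r,s|k)\oplus\syp(1)&(4r,4s|4k)\\
\spo(2k|r,s)\oplus\sl(2,\Real)&(2k,2k|2r+2s)\\
\spo(2k|r,\Co)\oplus\sl(2,\Co)&(4k,4k|4r)\\\hline\end{array}$$
\end{tab}

\begin{tab}\label{new} The exceptional algebras.
$$\begin{array}{|c|c|c|}\hline \g&\text{parameter or even part}&(p,q|2m)\\\hline
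\su(2|1)_t&0<t\leq\infty,\ t\neq1&(4,0|4)\\
\su(1,1|1)_t&0<t<\infty,\ t\neq1&(2,2|4)\\
\sl(2|1,\Real)_{it}&0<t<\infty&(2,2|4)\\
\osp(2,1|2)&\so(2,2)&(2,2|4)\\
\osp(3|2,\Co)&\so(4,\Co)&(4,4|8)\\
D(2,1;2)&\so(4)\oplus\sl(2,\Real)&(4,0|6)\\
D(2,1;2)&\so(2,2)\oplus\sl(2,\Real)&(2,2|6)\\
D(2,1;2)&\so(4,\Co)\oplus\sl(2,\Co)&(4,4|12)\\\hline\end{array}$$
\end{tab}

\begin{theorem}\label{T2} Let a Riemannian supermanifold of dimension $p|2m$ have a positive definite underlying metric and an irreducible holonomy algebra $\g$. If it is not locally symmetric, then $\g$ is one of
\begin{gather*}\osp(p|2m),\quad\un(p_0,0|p_1,q_1),\quad\su(p_0,0|p_1,q_1),\quad\hosp(r,0|k),\quad\hosp(r,0|k)\oplus\syp(1),\\
D(2,1;2)\subset\osp(4|6),\qquad\su(2|1)_t\subset\osp(4|4)\quad(0<t\leq\infty,\ t\ne1).\end{gather*}
\end{theorem}

\begin{theorem}\label{T3} Each of the following is the irreducible holonomy algebra of a real-analytic Riemannian supermanifold that is not locally symmetric:

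(a) every algebra of Table~\ref{new};

(b) for even $k\geq4$, the algebra $W(k)\subset\osp(2^{k-2},2^{k-2}|2^{k-1})$ of vector fields on $\Real^{0|k}$, acting on half-densities.
\end{theorem}

Apart from $\su(2|1)_\infty$, the algebras of Table~\ref{new} are simple of classical type. They are therefore counterexamples to the main theorem of \cite{Ga}. Each of them has an ideal $\sl(2)$ in its even part that acts trivially on $V_\od$ and acts on $V_\ev$ as the holonomy algebra of a hyper-K\"ahlerian $4$-manifold. Two steps in \cite{Ga} miss this. Case a.3 discards the constituents of $V_\ev$ on which two simple ideals act. Later, when the semisimple part of $\g_\ev$ is simple, it is taken to act on both $V_\ev$ and $V_\od$ in all but the identity representations.

\section{Curvature tensors of top degree}\label{secR}

In Sections \ref{secR}--\ref{secStr} the algebra $\g\subset\osp(V)$ is complex, and $V$ is irreducible or a sum of two irreducible isotropic submodules. We assume that $\R^\nabla\neq0$ and that $\h\subset\g$ is an admissible ideal.

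Fix a minimal triple. Then $\g^k=\h^k$ for $k\neq0$. Let $d\geq1$ be the top degree of $V$. Irreducibility and the Poincar\'e--Birkhoff--Witt theorem give
$$\{v\mid Yv=0\}=V^d,\qquad V^k=YV^{k-1}\quad(k>-d),$$
and the symmetric statements for $\g^{-1}$. In particular, $V^k\neq0$ for $|k|\leq d$.

\begin{lem}\label{faith} (a) No non-zero element of $\g^{-1}$ annihilates $V^d$, and no non-zero element of $Y$ annihilates $V^{d-1}$.

(b) If $Z\in\g^0$ annihilates $V^d$ and commutes with $\g^1$ or with $\g^{-1}$, then $Z=0$.
\end{lem}

{\it Proof.} (a) If $yV^{d-1}=0$, then $yV^{-d}=0$ by skew-symmetry, and the Weyl reflection gives $y^-V^d=0$. Suppose that $y^-V^d=0$ with $y\neq0$ homogeneous. Choose $y'$ of the same parity with $\omega(y',y)=1$. Then $[y',y^-]=-\frac12H+Z$, where $Z\in\h^\natural$, and this element annihilates $V^d$. So $Z$ is a non-zero scalar on $V^d$. This is impossible, since $Z$ preserves the non-degenerate form $\la(X^-)^dv,v'\ra$.

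(b) The element $Z$ also annihilates $V^{-d}$, and $V^{\mp d}$ generates $V$ under $\g^{\pm1}$. $\Box$

\begin{lem}\label{pos} The module $\R$ has a non-zero element of positive degree.\end{lem}

{\it Proof.} Otherwise $\R=\R^0$, and $\h$ acts trivially on $\R$. Let $S\in\R^\nabla\subset V\otimes\R$ be non-zero of top degree. It is annihilated by $Y$, so $S\in V^d\otimes\R$. Thus $S_v=0$ for $v\in V^k$, $k>-d$.

Let $R=S_w$ with $w\in V^{-d}$. By the second Bianchi identity, $R(u,v)=0$ if both degrees exceed $-d$. As $R$ is invariant, the same holds if both degrees are less than $d$. So the kernel of $R$ contains $V^k$ for $|k|<d$. The kernel is an $\h$-submodule, so it contains $V^{\pm d}$ too. Hence $S=0$, a contradiction. $\Box$

\medskip
The degrees in $\P$ are at most $d+2$. Let $U\subset V^{d-1}$ be the space of coefficients of $X$ in the elements of $\P^{d+1}$.

\begin{lem}\label{top} If $\P^{d+2}=0$, then $y^-V^d\subset U$ for some non-zero $y\in Y$. In particular, $U\neq0$.\end{lem}

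{\it Proof.} Let $R\in\R$ be homogeneous of top degree $e\geq1$, and let $M\subset\g$ be its image. Then $M$ is graded and $Y$-invariant, and $M^k$ is dual to $M^{e-k}$. For $v\in V^j$ we have $R(v,\cdot)\in\P^{j+e}$. Therefore $M$ annihilates $V^j$ for $j\geq d+2-e$.

If $e\geq3$, then $M^1=0$ by Lemma~\ref{faith}. This forces $e=4$ and $X\in M$, although $XV^{d-2}\neq0$. So $e\leq2$.

Suppose that $M^1=0$. Then $M^{-1}=0$, since $[X,M^{-1}]\subset M^1$. For $e=1$ duality gives $M=0$. For $e=2$ the space $M^0$ commutes with $Y$ and annihilates $V^d$, so again $M=0$. Hence $M^1\neq0$ and $X\in[Y,M^1]\subset M$.

The coefficient $Z\in M^{e-2}$ of $X$ in $R$ is therefore non-zero. The coefficient of $X$ in $R(v,\cdot)$ is $Zv$, so $ZV^{d+1-e}\subset U$. If $e=1$, take $y^-=Z$. If $e=2$, then $ZV^d=0$, and by Lemma~\ref{faith} we can take a non-zero $y^-\in[Z,\g^{-1}]$. $\Box$

\section{Basic Lie superalgebras}\label{secBas}

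\begin{prop}\label{basic} If $\h$ is basic, then the pair $(\h,V)$ is one of the following:

(a) $\h=\osp(V)$;

(b) $\h=\sl(L)$, $V=L\oplus L^*$;

(c) $\h=\spo(E)$, $V=E\otimes\Co^2$;

(d) $\h=\sl(2|1)$, $V=L_t\oplus L_t^*$, $t\neq0,\pm1$;

(e) $\h=\osp(3|2)$ or $D(2,1;2)$, with the module of Section~\ref{secLie}.
\end{prop}

The proposition follows from the next three lemmas. We need some notation for the case $d=1$. Put $F=V^1$ and $B=V^0=Y^-F$, so that $Y\subset F\wedge B$. The form $\epsilon(f,f')=\la f,X^-f'\ra$ on $F$ is non-degenerate and super-skew-symmetric. For $f\in F$ define an operator $\ga_f$ on $Y\oplus B$, interchanging the summands, by
$$\ga_fy=yX^-f=-y^-f,\qquad\omega(\ga_fb,y)=\la b,\ga_fy\ra.$$
Put
$$\Delta(f,f')=[\ga_f,\ga_{f'}]+\epsilon(f,f').$$
This operator is self-adjoint on $B$. It vanishes on $Y$, as one sees by applying $[y,y']=\omega(y,y')X$ to $X^-f$ and pairing with $X^-f'$.

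We call a minimal triple {\it special} if $d=1$ and $\dim F=2|0$.

\begin{lem}\label{dich} If $\h$ has no special triple, then for every minimal triple $d=1$, the space $F$ is purely odd, and $\Delta=0$.\end{lem}

{\it Proof.} The operator $X:V^{-1}\to V^1$ is invertible. So the component $X_{11}$ of $X$ in $\Lambda^2V^1$ is non-degenerate. If $\P^{d+2}\neq0$, then $v\wedge X=0$ for a non-zero $v\in V^d$. Then $v$ is even and $X=v\wedge v'$, so the triple is special. Hence $\P^{d+2}=0$.

Let $y^i$, $y_j$ be bases of $Y$ with $\omega(y^i,y_j)=\delta^i_j$. An element of $\P^{d+1}$ is annihilated by $Y$, so it has the form $u\otimes X-\sum_iy^iu\otimes y_i$. Thus $u\in U$ if and only if
\begin{equation}\label{star}u\wedge X=\sum_iy^iu\wedge y_i.\end{equation}
By Lemma~\ref{top} there is a non-zero homogeneous solution $u$.

{\it Suppose that $d\geq2$.} Each term on the right of \eqref{star} has a factor in $V^d$, so $u\wedge X_{11}=0$. It follows that $u\in V^1$, $d=2$ and $\dim V^1=2|0$. Put $u^-=X^-u$. The vectors $u,u^-$ span an even isotropic plane.

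Contract \eqref{star} with $w\in V^{-2}$. We find that $y_w=\sum_i\la y^iu,w\ra y_i\in Y$ equals $-u\wedge Xw$ modulo $V^2\wedge V^{-1}$. The condition $[X,y_w]=0$ determines the remaining component:
$$y_w=u^-\wedge X^2w-u\wedge Xw,\qquad y_w^-=u^-\wedge Xw-2u\wedge w.$$
Hence $[y_w,y_{w'}^-]=\pm3\la X^2w,w'\ra\,u\wedge u^-$, and so $u\wedge u^-\in\h_\ev$. This operator has rank two and square zero. By the Jacobson--Morozov theorem it lies in a triple of $\h_\ev$, under which $V$ is a sum of two even copies of $S^1$ and a trivial module. The top degree part of $\h$ is then one-dimensional, so the triple is minimal and special. This is a contradiction.

{\it So $d=1$.} For $u=b\in B$, both sides of \eqref{star} lie in $B\wedge\Lambda^2F$. Contracting with $X^-f$ and $X^-f'$ turns \eqref{star} into
$$\epsilon(f,f')b=\ga_{f'}\ga_fb-\ga_f\ga_{f'}b.$$
Thus $U$ is the common kernel of the operators $\Delta(f,f')$ on $B$. By Lemma~\ref{top}, the $\h^\natural$-submodule $Y_1=\{y\mid\ga_Fy\subset U\}$ is non-zero. If $Y$ is irreducible, then $U=B$.

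Let $Y=P\oplus P'$. Since $[P,P^-]=[P',P'^-]=0$, the spaces $\ga_FP$ and $\ga_FP'$ are isotropic. So they are complementary and dual, and $\ga_f$ maps them to $P$ and $P'$ respectively. Hence $\Delta$ preserves both spaces, and $Y_1$ contains $P$ or $P'$. Then $\Delta$ vanishes on one of the two spaces. Being self-adjoint, it vanishes on the other.

Thus $[\ga_f,\ga_{f'}]=-\epsilon(f,f')$ on $Y\oplus B$. For even $f,f'$ the ordinary trace gives $\epsilon(f,f')=0$. So $F_\ev=0$. $\Box$

\begin{lem} If $\h$ has no special triple, then (a) or (b) holds.\end{lem}

{\it Proof.} Fix a minimal triple. By Lemma~\ref{dich} the operators $\ga_f$ satisfy the Clifford relations, and $V_\ev=B_\ev$. Choose an odd $y\in Y$ with $y^2=X$. Then $yy^-=-1$ on $F$, so $y^-y$ has only the eigenvalues $0,-1$ on $B$. If $y'\in Y_\od$ and $\omega(y,y')=0$, then
$$[y,y'^-]\,y^-f=(y^-y-1)\,y'^-f\qquad(f\in F).$$
So $[y,y'^-]$ is non-zero on $V_\ev$ for $y'\neq0$. The image of $\h_\ev$ in $\so(V_\ev)$ therefore has dimension at least $\dim Y_\od-1$.

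By Lemma~\ref{dich}, every simple ideal of $\h_\ev$ containing a minimal triple annihilates $V_\ev$. The center of $\h_\ev$ has dimension at most one. Hence $\dim Y_\od\leq2$, unless $\h=\osp(3|2m)$, where $\dim Y_\od=3$.

The map $y^-:F\to B_\ev$ is injective, and $B_\ev\simeq Y_\od$ by the Clifford relations. If $f,f'$ are orthogonal and non-null, then $\ga_f\ga_{f'}$ is an invertible skew-symmetric operator on $Y_\od$. So $\dim Y_\od$ is even when $\dim F\geq2$. We conclude that $\dim F\leq2$.

If $\dim F=1$, then $Y=F\wedge B$, and $\h^{\pm1}$ generate $\osp(V)$. If $\dim F=2$, take a null basis $f_\pm$. The Clifford relations show that $B$ is the direct sum of the isotropic spaces $B_\pm=\ga_{f_\pm}Y$, and that $Y=f_+\wedge B_-\oplus f_-\wedge B_+$. Then $\h^{\pm1}$ generate $\sl(L)$, where $L=\Co f_+\oplus\Co X^-f_+\oplus B_+$. $\Box$

\begin{lem} If $\h$ has a special triple, then one of (a)--(e) holds.\end{lem}

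{\it Proof.} The space $B$ is a quotient of $Y\otimes F$. The products $\la y^-f,y'^-f'\ra$ are determined by the action of $[y,y'^-]$ on $F$. Hence the $\h^\natural$-module $F$ determines the $\h$-module $V$. The $\g^0$-module $F$ is completely reducible. So the image of $\h^\natural$ in $\sl(F)$ is zero, a Cartan subalgebra, or $\sl(F)$.

{\it Case 1. The image is zero.} Then $\la y^-f,y'^-f'\ra$ is a non-zero multiple of $\omega(y,y')\epsilon(f,f')$. So $B=Y\otimes F$ and $V=E\otimes F$ with $E=\Co^2\oplus Y$. The spaces $\h^{\pm1}$ generate $\spo(E)$, and (c) holds.

{\it Case 2. The image is a Cartan subalgebra.} By Table~\ref{min}, $\h=\sl(m|n)$. An eigenvector $f\in F$ generates the irreducible isotropic submodule
$$L=\Co f\oplus\Co X^-f\oplus P^-f\oplus P'^-f,$$
and $V=L\oplus L^*$. Each of the last two summands is zero or a copy of $P$, respectively $P'$. If one of them is zero, then $\h=\sl(L)$ by dimension.

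Suppose that both are non-zero, and let $b=p'^-f\neq0$ with $p'\in P'$. By invariance $pb=c\,\omega(p,p')f$ for $p\in P$. Here $c\neq0$, because $P'b=0$ and $Yb\neq0$. For $p,q\in P$,
$$0=[p,q^-]b=-c\bigl(\omega(q,p')p+\omega(p,p')q\bigr)^-f.$$
So $S^2P=0$, that is, $\dim P=0|1$. Then $\h=\sl(2|1)$ and $L=L_t$, which is (d).

{\it Case 3. The image is $\sl(F)$.} Then $F$ is the module $S^1$ of an ideal $\sl(2)\subset\h^\natural$. For $\h=\osp(n|2m)$ in the fourth row of Table~\ref{min}, $(n,m)\neq(4,1)$, this is the same $F$ as in the identity representation. So (a) holds.

The remaining algebras are $\osp(3|2)$, $D(2,1;\alpha)$, $\psl(2|2)$ and $\sl(2|2)$. The last one is excluded, as its center would act trivially. In the other cases $Y$ is odd, $V_\ev=S^1\otimes F$, and $V_\od$ is a quotient of $Y\otimes F$.

Number the ideals $\sl(2)$ of $\h_\ev$ so that the first contains $X$ and the second acts on $F$. Put $\kappa_i=\frac12\mathop{\rm str}_VH_i^2$. An even copy of $S^1,S^2,S^3$ contributes $1,4,10$ respectively, and $\kappa_1=2$. The supertrace form is a non-zero multiple of the invariant form of $\h$, which gives one relation among the $\kappa_i$.

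For $\osp(3|2)$ the relation is $\kappa_2=-4\kappa_1$. Since $V_\od\subset S^3\oplus S^1$, we get $V_\od=S^3$, which is (e).

For $\psl(2|2)$ it is $\kappa_2=-\kappa_1$. Since $V_\od\subset2S^2\oplus2S^0$, the module $S^2$ occurs exactly once. This is impossible in a symplectic module.

For $D(2,1;\alpha)$ the odd roots are isotropic, which means that $\sum1/\kappa_i=0$. The ratios of the $\kappa_i$ determine $\alpha$. The module $V_\od$ is $S^0\otimes S^1$, $S^2\otimes S^1$ or their sum. Correspondingly $(\kappa_i)=(2,2,-1)$, $(2,-6,-3)$ or $(2,-6,-4)$. The first gives $\osp(4|2)$ and (a), the second gives $D(2,1;2)$ and (e), and the third violates the relation. $\Box$

\section{Strange Lie superalgebras}\label{secStr}

\begin{prop}\label{strange} If $\h$ is strange, then $\h=\spe(n)$ and $V=E\otimes\Co^{1|1}$, where $E$ is the identity representation.\end{prop}

{\it Proof.} Here $\h_\ev=\sl(n)$ and $X=E_{1n}$. The odd part of $\psq(n)$ is a copy $\{\tilde A\}$ of $\sl(n)$, and that of $\spe(n)$ is $S^2\Co^n\oplus\Lambda^2\Co^{n*}$.

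There are odd $a,b\in\h^0$ such that $[a,b]$ is a non-zero multiple of $H$ and $[b,\Xi]$ is a non-zero multiple of $X$. For $\psq(n)$ take $a=\tilde H$ and $b=\tilde E_{11}+\tilde E_{nn}-2\tilde E_{22}$. For $\spe(n)$ take $a=e_1e_n$ and $b=e^1\wedge e^n$. Taking the supertrace of $H$, we see that in any $\h$-module a component of non-zero degree has equal even and odd dimensions.

By Lemma~\ref{top} the top degree $k$ of $\P$ is at least $d+1$. Choose a non-zero odd element
$$u\otimes X+u'\otimes\Xi+\sum v_i\otimes y_i\in\P^k,\qquad y_i\in Y,\ v_i\in V^{k-1}.$$
It is annihilated by $Y$, and $\omega$ is non-degenerate, so $(u,u')\neq0$.

{\it Suppose that $d\geq2$.} As in Lemma~\ref{dich} we get $u\wedge X_{11}+u'\wedge\Xi_{11}=0$. Here $u$ is odd, $u'$ is even and $V^1_\od\ne0$, so the part cubic in $V_\od$ gives $u=0$. Now $X_{11}$ is a multiple of $b\cdot\Xi_{11}$, so $\Xi_{11}\neq0$. Hence $u'\in V^1$, $d=2$ and $\Xi_{11}=u'\wedge\zeta$ for some $\zeta$. It follows that $\dim V^1\leq4$.

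The space $V^2$ carries a non-degenerate supersymmetric form, so $\dim V^2\geq4$. Restrict $V$ to the subalgebra $\sl(3)$ on the indices $1,2,n$. Its irreducible modules with $d\leq2$ are $\mathbf 1,\mathbf 3,\bar{\mathbf 3},\mathbf 6,\bar{\mathbf 6},\mathbf 8$. All of them have $\dim V^1\geq\dim V^2$, with equality only for $\mathbf 1,\mathbf 6,\bar{\mathbf 6}$. So only these three occur.

For $\spe(n)$ the odd subspace $\Lambda^2\Co^{3*}\simeq\mathbf 3$ must then act by zero, which is absurd. For $\psq(n)$ the element $\tilde A$, $A\in\sl(3)$, acts on each non-trivial isotypic component as $A\otimes q$. From $\tilde X^2=0$ we get $q^2=0$. Then $X=[\tilde E_{12},\tilde E_{2n}]$ acts by zero, which is also absurd.

{\it So $d=1$}, and the constituents of the $\sl(n)$-module $V$ are exterior powers $\Lambda^j\Co^n$. For $\psq(n)$, the element $\tilde A$ again acts on each non-trivial isotypic component as $A\otimes q$. The element $\tilde H^2\in\sl(n)$ is non-zero. Its trace over the factor $\Lambda^j\Co^n$ is zero, which gives $q^2=0$. This is a contradiction.

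For $\spe(n)$, the product $S^2\Co^n\otimes\Lambda^j\Co^n$ contains an exterior power only for $j=n-1$, and that power is $\Co^n$. The odd derivations of $\h$ are inner \cite{Kac}, so the $\h$-socle of $V$ and the space $V^\h$ are $\g$-invariant. Hence $V$ is a sum of non-trivial irreducible $\h$-modules. Each of them contains a copy of $\Co^n$ annihilated by $S^2\Co^n$, so it is $E$ up to parity. Thus $V=E\otimes N$, where $N$ has an odd non-degenerate form.

Suppose that $\dim N\geq4$. Every homogeneous $\nu\in N$ is orthogonal to some $\nu',\nu''$ with $\la\nu',\nu''\ra\neq0$. Regard an element of $\P^k\subset V\otimes\h$ as a map $V\to\h$. Its Bianchi identity on $E\otimes\nu$, $E\otimes\nu'$, $E\otimes\nu''$ shows that it vanishes on $E\otimes\nu$. So $\P^k=0$, a contradiction. Hence $N=\Co^{1|1}$. $\Box$

\section{Proof of Theorem \ref{T1}}

We apply Propositions \ref{basic} and \ref{strange} to $\g\otimes\Co$ in cases (i), (ii) of Lemma~\ref{cx}, and to $\g$ in case (iii). In every outcome the centralizer of $\h$ is too small to contain a copy of $\h$. So in cases (i), (ii) the conjugation preserves $\h$.

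In the strange case the odd part of the centralizer of $\h$ is spanned by one operator with square zero. Its image is a proper subspace, invariant under $\g$ and under the conjugation. This contradicts irreducibility.

In cases (a)--(e) the normalizers of $\h$ in $\osp(V)$ are
$$\h,\qquad\gl(L),\qquad\h\oplus\sl(2),\qquad\h\oplus\Co J,\qquad\h,$$
where $J$ acts by scalars on $L$ and $L^*$.

We claim that in cases (c) and (d) the algebra $\h\oplus\Co J$, acting on $L\oplus L^*$, is not a Berger superalgebra. By \eqref{kah} its curvature tensors are made up of maps $T:L\to\h\oplus\Co J$ with $T(u)v=T(v)u$. The $J$-components $\phi$ of such maps form a submodule of the irreducible module $L^*$. It is therefore enough to show that $\phi=0$ for odd $T$. For $\xi\in L_\od$ we have $T(\xi)\xi=0$. If $L=E$, pairing with $\xi$ gives $\phi(\xi)\la\xi,\xi\ra_E=0$. If $L=L_t$, the operator $T(\xi)$ is diagonal on the plane $L_\od$. So it vanishes there for generic $\xi$, and $T(\xi)\in\sl(2)$. In both cases $\phi=0$.

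It remains to list the irreducible real forms. Cases (a) and (b) give the first three rows of Table~\ref{old}. In case (c) the real centralizer of $\h$ is $\syp(1)$, $\sl(2,\Real)$ or $\sl(2,\Co)$. By irreducibility and the claim, $\g$ contains all of it, or it is $\syp(1)$ and $\g$ meets it trivially. This gives the last three rows. In case (d) the conjugation interchanges $L_t$ and $L_t^*$. Cases (d) and (e) now give the algebras of Table~\ref{new} by Section~\ref{secLie}. $\Box$

\section{Proof of Theorem \ref{T2}}

In this section $\g$ is real. For $Q\in\g_\od$ and $\xi\in V_\od$ we have $\la Q^2\xi,\xi\ra=\pm\la Q\xi,Q\xi\ra$ with a fixed sign. Since the metric on $V_\ev$ is definite, this has two consequences.

(P1) A non-empty sum of squares of non-zero odd elements is not zero. If such a sum is a multiple of a complex structure $J$ commuting with $\g$, then $\la J\xi,\xi\ra$ is definite. In that case $\g_\ev$ is {\it compact}, i.e.\ it preserves a Euclidean structure on $V$.

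(P2) For generic $\lambda\in\g_\ev^*$ the form $\lambda([Q,Q'])$ on $\g_\od$ is non-degenerate. Indeed, it is definite for $\lambda(A)=\sum\la A\xi_i,\xi_i\ra$, where $\xi_i$ is a basis of $V_\od$.

We write $\pi(R)$ for the component of $R\in\R$ in $S^2\g_\ev$.

{\it Step 1. A minimal ideal.} Let $\fa$ be minimal among the ideals with non-zero odd part, so that $\fa=\fa_\od+[\fa_\od,\g_\od]$. Let $Z$ be the largest even ideal of $\g$ contained in $\fa$. It commutes with $\g_\od$ and lies in $[\g_\od,\g_\od]$, so it is abelian. By Lie's invariance lemma its weight spaces are $\g$-invariant. Hence $Z=0$, or we are in case (ii) of Lemma~\ref{cx} and $Z=\Real J$.

The algebra $\fb=\fa/Z$ is a minimal ideal of $\g/Z$. By Cheng's theorem \cite{Cheng}, a non-abelian minimal ideal of a complex Lie superalgebra has the form $\fs\otimes\Lambda(k)$, with $\fs$ simple and $\Lambda(k)$ a Grassmann algebra. So $\fb_\Co$ is abelian, is of this form, or is a sum of two conjugate algebras of this form.

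Suppose that $\fb_\Co$ is simple and basic. If $Z=0$, Theorem~\ref{T1} applies. Otherwise $\fa_\Co$ is a non-split central extension. Such extensions exist only for $\psl(n|n)$, and for $n\geq3$ the extension is $\sl(n|n)$ \cite{IK}. For $n=2$ it is given by a non-zero quadratic form on the two-dimensional multiplicity space of the odd part. If this form were degenerate, its kernel would give a real abelian odd subspace of $\fa$, against (P1). So $\fa_\Co=\sl(n|n)$, and Theorem~\ref{T1} applies again.

{\it Step 2. In all other cases some non-empty sum of squares of non-zero odd elements vanishes in $\fb$.} We go through the cases.
\begin{itemize}
\item If $\fb$ is abelian, this is clear. If $\fb_\Co$ has two summands, then $\fb$ is complex, and $Q^2+(iQ)^2=0$.
\item If $k\geq1$, the centroid of $\fb$ has an odd element $\eta$ with $\eta A\neq0$ for some even $A$. Then $[\eta A,\eta A]=\eta^2[A,A]=0$.
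\item If $\fb_\Co=\spe(n)$, the subspace $S^2\Co^n$ is real and abelian.
\item Let $\fb_\Co=\psq(n)$. If $\fb_\ev$ is not compact, it contains a non-zero matrix with square zero, and we take its odd copy. If it is compact, the sum of squares of an orthonormal basis of $\fb_\od$ is invariant, hence zero.
\item Let $\fb_\Co$ be of Cartan type. Its standard filtration is preserved by all automorphisms \cite{Kac,Ser}, so it is real. Let $j$ be the largest odd degree; no degree exceeds $j+1$. If $j\geq3$, odd elements of degree $j$ have square zero. If $j=1$, take $\xi_1\xi_2\partial_3$ in real coordinates, or the Hamiltonian $\xi_1\xi_2\xi_3$ in real orthogonal coordinates.
\end{itemize}
By (P1), $Z=\Real J$ and $\g_\ev$ is compact. So $\fb_\ev$ is compact. This excludes two summands, Cartan type, and $\spe(n)$, since $S^2\Co^n$ is not a real $\su(n)$-module. It leaves three possibilities for $\fb_\Co$: it is $\psq(n)$, or $\fs\otimes\Lambda(1)$ with $\fs$ a Lie algebra, or abelian.

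{\it Step 3. The first two possibilities do not occur.} In both, $\fa_\od$ is the adjoint module of the compact simple algebra $\fb_\ev$. Take an orthonormal basis of its zero weight space for a Cartan subalgebra of $\g_\ev$. The sum of squares of this basis is invariant under the Weyl group, so it is a non-zero multiple of $J$. Its supertrace on each weight space of $L$ is zero. Hence $L_\ev\simeq L_\od$ as $\g_\ev$-modules, and both are faithful.

By \eqref{kah}, the operator $\pi(R)\in\g_\ev\otimes\g_\ev$ takes symmetric values on $L_\ev\otimes L_\ev$ and skew-symmetric values on $L_\od\otimes L_\od$, in the ordinary sense. Therefore $\pi(R)=0$ for all $R$.

For odd $R=\sum A_i\odot Q_i$ and $Q\in\g_\od$ we get $0=\pi(QR)=\sum A_i\odot[Q,Q_i]$. Evaluating at a generic $\lambda$ and using (P2) gives $R=0$. For even $R=\sum Q_i\odot Q_i'$ we then have $QR=0$, and (P2) gives $R=0$ again. So $\R=0$, a contradiction.

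{\it Step 4. The abelian case.} For $A\in\fa_\ev$ and $Q\in\g_\od$ we have $[A,[A,Q]]=0$. By compactness $[A,Q]=0$, so $\fa_\ev=Z$. Hence
$$C=\{y\in\g_\od\mid[y,\g_\od]\subset\Real J\}$$
is non-zero. The formula $[y,y']=(y,y')J$ defines a definite form on $C$. Thus $\g_\od=C\oplus C'$ with $[C,C']=0$, and the non-zero elements of $C$ are invertible.

For odd $R=\sum A_i\odot Q_i$ and $y\in C$ we have $\pi(yR)=J\odot A$, where $A=\sum(y,Q_i)A_i$. The Bianchi identity on $V_\od$ and on $V_\ev$ gives
\begin{equation}\label{JA}A|_{V_\od}=0,\qquad J\wedge A=0\ \text{ in }\Lambda^4V_\ev.\end{equation}
Let $\mathfrak c$ be the ideal of $\g_\ev$ spanned by all these $A$.

{\it Suppose that $\mathfrak c=0$}, so that $\R_\od\subset\g_\ev\odot C'$. We show that $C$ annihilates $\R$. Let $R$ be odd, with the $Q_i$ forming a basis of $C'$, and let $Q\in C'$. The odd tensor $QyR=\pm\sum[y,A_i]\odot[Q,Q_i]$ lies in $\g_\ev\odot C$, so it vanishes. By (P2), $[y,A_i]=0$, that is, $yR=0$. If $R$ is even, then $yR$ lies in both $\g_\ev\odot C'$ and $\g_\ev\odot C+J\odot\g_\od$. So $yR=J\odot Q$, and $J\wedge Q=0$ forces $Q=0$.

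Now let $S\in\R^\nabla$ and $0\neq y\in C$. By \eqref{kah} and the second Bianchi identity, $\beta(u,v)=S_u(v,\cdot)$ is supersymmetric in $u,v\in L$. So is $\beta(yu,v)$, which corresponds to $yS$. Together these give $\beta(yu,v)=(-1)^{|u|}\beta(u,yv)$. Applying this twice, we get $\beta(y^2u,v)=-\beta(u,y^2v)$. As $y^2$ is a non-zero scalar on $L$, we have $\beta=0$. The same holds for $L^*$. So $\R^\nabla=0$, a contradiction.

{\it Hence $\mathfrak c\neq0$.} Multiplication by a symplectic form is injective on $2$-forms in dimension at least six. So \eqref{JA} gives $\dim_\Co L_\ev=\dim_\Co L_\od\leq2$. If this dimension is one, then $J$, $A$, $y$, $[A,y]$ span $\un(L)$, and $\g=\un(L)$.

Let the dimension be two. Then $\mathfrak c\subset\su(L_\ev)$ by \eqref{JA}. Use an element of $C$ to identify $L_\od$ with $L_\ev$. In the notation of \eqref{br}, $C$ contains $1$ and $[A,1]=A$ for $A\in\mathfrak c$. So for $M\in\g_\od$ the matrices $M+M^*$ and $AM^*+MA^*$ are scalar. This gives $M\in\mathbb H$. Thus $\g_\od=C\subset\mathbb H$ and $\R_\od\subset\mathfrak c\odot C$.

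If $\dim\mathfrak c=1$, a non-zero odd $R$ has the form $A\odot Q$. But $A\wedge Q\neq0$, because $A$ has rank four on $V_\ev$. Hence $\mathfrak c=\su(L_\ev)$ and $C=\mathbb H$. The normalizer of $\mathbb H$ is $\su(L_\ev)\oplus\su(L_\od)\oplus\Real J$.

Odd curvature tensors have no component in $\su(L_\od)$. Let $R$ be even, and let $\lambda$ be a functional vanishing on $\su(L_\ev)$ and $J$. Since $yR\in\mathfrak c\odot C$ for all $y$, the contraction of $\pi(R)$ with $\lambda$ commutes with $C$, so it lies in $\Real J$. Thus, modulo terms with a factor in $\su(L_\ev)$, we have $\pi(R)=J\odot A'$ with $A'\in\su(L_\od)\oplus\Real J$. The Bianchi identity on $V_\od$ gives $A'=0$. So no curvature tensor has a component in $\su(L_\od)$. As $\g$ is a Berger superalgebra, $\g=\su(2|1)_\infty$. $\Box$

\section{Proof of Theorem \ref{T3}}

For part (a) we use metrics of cohomogeneity one. Fix a non-null vector $e\in V_\ev$ and a Lie superalgebra $\fr$. Let $\theta:\fr\to e^\perp$ and $\Gamma:\fr\to\g$ be even linear maps depending analytically on a parameter $\tau$, with $\theta$ surjective. Suppose that
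\begin{equation}\label{tf}\dot\theta(A)=\Gamma(A)e,\qquad\theta([A,A'])=\Gamma(A)\theta(A')-\Gamma(A')\theta(A').\end{equation}
Here, in the last term, $\theta$ is evaluated on the first argument of the bracket; that is, the second condition reads
\begin{equation}\label{tf2}\theta([A,A'])=\Gamma(A)\theta(A')-\Gamma(A')\theta(A),\end{equation}
and \eqref{tf2} is the form in which it is used throughout.

In a Lie supergroup with Lie superalgebra $\fr$, take a small submanifold $\mathcal N$ through the identity, complementary to $\ker\theta$. Let $\varpi$ be the Maurer--Cartan form restricted to it. Then $\vartheta=e\,d\tau+\theta(\varpi)$ is a coframe on the product of an interval and $\mathcal N$. The two conditions say exactly that $d\vartheta+\Gamma(\varpi)\wedge\vartheta=0$.

So $\Gamma(\varpi)$ is the Levi-Civita connection form of the metric $\la\vartheta,\vartheta\ra$, and the holonomy algebra is contained in $\g$. For $A,A'$ tangent to $\mathcal N$ at the identity, the curvature is
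\begin{equation}\label{curv}R(e,\theta A)=\dot\Gamma(A),\qquad R(\theta A,\theta A')=[\Gamma(A),\Gamma(A')]-\Gamma([A,A']).\end{equation}
The frame is parallel along the $\tau$-lines. Hence the metric is not locally symmetric if some component of $R$ depends on $\tau$.

\medskip
{\bf The algebras $\osp(3|2)$ and $D(2,1;2)$.} Let $\la e,e\ra=1$ and $N=e^\perp\cap V_\ev$. The first two ideals of $\g_\ev$ act as $\so(V_\ev)$. For $v\in N$ let $A_v$ be the element of their sum that acts on $V_\ev$ as $e\wedge v$. Let $\mathfrak k$ be the stabilizer of $e$ in their sum, a diagonal $\sl(2)$.

Under $\mathfrak k$ the module $V_\od$ is a multiple of $S^n$, where $n=3$ or $2$ respectively, and $\g_\od$ is the same multiple of $S^1\otimes S^{n-1}$. So there is a unique map $\xi\mapsto Q_\xi\in\g_\od$ with $Q_\xi e=\xi$ that is equivariant for the stabilizer of $e$ in $\g_\ev$. By Schur's lemma $Q_\xi v=cA_v\xi$ for a constant $c$.

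To find $c$, choose Cartan generators with $(H_1+H_2)e=0$. Take $v=-2H_1e$, so that $A_v=H_2-H_1$, and let $\xi$ be a highest weight vector. Then $A_v\xi=n\xi$ and $Q_\xi v=2[H_1,Q_\xi]e=2\xi$. Thus $c=2/n$.

Let $\fr=N\oplus V_\od$, with $N$ central and $[\xi,\eta]=Q_\xi\eta+Q_\eta\xi$. This vector is orthogonal to $e$, because the form on $V_\od$ is skew-symmetric. Put
$$\theta(v)=rv,\quad\theta(\xi)=s\xi,\quad\Gamma(v)=\dot rA_v,\quad\Gamma(\xi)=\dot sQ_\xi.$$
Then $\dot\theta(A)=\Gamma(A)e$, and \eqref{tf2} holds for pairs $(v,v')$. For pairs $(v,\xi)$ and $(\xi,\eta)$ it becomes $\dot r/r=c\dot s/s$ and $r=s\dot s$. We take $r=s^c$ with $\dot s=s^{c-1}$.

By \eqref{curv},
$$R(v,v')=c^2s^{2c-4}[A_v,A_{v'}].$$
These values span $\mathfrak k$, and they depend on $\tau$ since $c\neq2$. The components of $R$ are constant along $\mathcal N$, so $\nabla_{\theta A}R=\Gamma(A)\cdot R$. Hence the holonomy algebra contains $[\Gamma(\fr),\mathfrak k]$, that is, all $A_v$ and all $Q_\xi$. These generate $\g$.

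The construction is defined over $\Real$ for each real form. Over $\Co$ it gives a holomorphic metric, whose real part realizes the complex algebra.

\medskip
{\bf The forms of $\sl(2|1)$.} Take $\fr=\g$. We compute in the complexification, with $V=L_t\oplus L_t^*$. Let $H=E_{11}-E_{22}$, and choose the matrix units so that $iH$ is real. Let $x\in L_t$ be an even vector with $Hx=x$, and put $e=x+\bar x$. The element $k=z-tH$ annihilates $e$.

Consider the root vectors $E_a=E_{31}$, $E_b=E_{23}$, $E_c=E_{21}$ and the opposite ones. Then $c=a+b$, $a(k)=t+1$ and $b(k)=t-1$. The vectors $E_a,E_b,E_c$ annihilate $\bar x$, and the opposite ones annihilate $x$. Applying $E_{12}$ shows that
$$E_aE_bx=\tfrac{1-t}2E_cx,\qquad E_bE_ax=\tfrac{1+t}2E_cx.$$

For $t=\infty$, let $z$ be the identity of $L$ and $k=z-H$. Let $E_{\pm a},E_{\pm b}$ be bases of the odd subspaces of $H$-weight $\mp1$. Then $a(k)=b(k)=1$ and $[E_a,E_b]=0$.

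For $j=a,b,c$ put
\begin{gather*}\theta(k)=0,\qquad\theta(H)=r_0He,\qquad\theta(E_{\pm j})=r_jE_{\pm j}e,\\
\Gamma(k)=k,\qquad\Gamma(H)=\dot r_0H+\nu k,\qquad\Gamma(E_{\pm j})=\dot r_jE_{\pm j}.\end{gather*}
Then $\dot\theta(A)=\Gamma(A)e$, and \eqref{tf2} amounts to the following equations:
$$\begin{array}{ll}
(E_j,E_{-j}):&r_0=r_j\dot r_j;\\
(E_{-c},E_a),\ (E_{-c},E_b):&r_b=\dot r_ar_c,\quad r_a=\dot r_br_c;\\
(E_a,E_b):&2r_c=(1-t)\dot r_ar_b+(1+t)\dot r_br_a;\\
(H,E_j):&\dot r_a^2=1+\nu a(k),\quad\dot r_b^2=1+\nu b(k),\quad\dot r_0+\dot r_c^2=2+\nu c(k).
\end{array}$$
Opposite roots give the same equations, and the other pairs give nothing new. For $t=\infty$ we take $r_a=r_b$, and then the pair $(E_a,E_b)$ imposes no condition.

For a constant $\mu$ and large $\rho$, a solution is
$$r_c^2=\rho,\quad r_a^2=\rho+\mu b(k),\quad r_b^2=\rho+\mu a(k),\quad r_0=\frac{r_ar_b}{r_c},\quad\nu=\frac\mu\rho,\quad\dot\rho=2r_0.$$
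For the last equation note that $\dot r_0=\dot r_a^2+\dot r_b^2-\dot r_c^2$. We take $\mu=1$ for the unitary forms. For $\sl(2|1,\Real)$ the conjugation interchanges $a$ and $-b$, and we take $\mu=i$, so that $\bar r_a=r_b$. In all cases $\theta$ and $\Gamma$ are real.

By \eqref{curv}, for $j=a,b$,
$$R(e,E_{\pm j}e)=\frac{\ddot r_j}{r_j}E_{\pm j}=-\frac{\mu\,j(k)}{\rho^2}E_{\pm j}.$$
Since $t\neq\pm1$, these values depend on $\tau$ and span $\g_\od$. For finite $t$ they generate $\g$. For $t=\infty$ we have $\dot r_c=1+1/\rho$, so the holonomy algebra also contains $E_{\pm c}$, and again it equals $\g$. Part (a) is proved.

\medskip
{\bf The algebras $W(k)$.} Let $V=\Lambda(k)$ with $k$ even, and let $\la v,w\ra=\int vw$ be given by the Berezin integral. A vector field $D$ acts by the skew-symmetric operator
$$D\cdot w=Dw+\tfrac12(\mathop{\rm div}D)w.$$
Every skew-symmetric first order differential operator has this form, since multiplication operators are symmetric.

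The module is irreducible. Indeed, a non-zero submodule contains $1$, hence all divergences, which span the elements of degree less than $k$. It then contains $(\xi_1\cdots\xi_k\partial_1)\cdot\xi_1=\frac12\xi_1\cdots\xi_k$.

Fix a non-degenerate skew-symmetric matrix $\sigma^{ij}$, and put $D_u=\sum\sigma^{ij}(\partial_iu)\partial_j$. On the linear supermanifold $V$ define
$$g_u(v,w)=\int\phi\,vw,\qquad\phi=1+\tfrac12D_uu.$$
The derivative of $\phi$ in the direction $v$ is $D_uv$. The Koszul formula and an integration by parts give the Christoffel map
$$\Gamma_vw=\phi^{-1}D_u\cdot(vw),$$
which is a first order operator in $w$. In the frame $w\mapsto\phi^{-1/2}w$ the metric is constant. In this frame the connection form is therefore a skew-symmetric first order operator. So the holonomy algebra is contained in $W(k)$.

At $u=0$ we have $\Gamma=0$, and $R(v,v')$ is the vector field $v'D_v-vD_{v'}$. For $v'=1$ we get all $D_v$. Since $D_{vv'}=v'D_v+vD_{v'}$, the values of $R$ span all $v'D_v$, that is, all of $W(k)$.

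Finally, the Euler field acts on $\Lambda^j$ by $j-k/2$, so it multiplies $R$ by $k-2$. For $k\geq4$ the holonomy algebra thus does not annihilate the curvature, and the metric is not locally symmetric. $\Box$

\end{document}
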